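\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\bbR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{u^\dagger}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\tv}{d_{TV}}

\begin{document}
\title{The Mixing Time of Function-Space MCMC for Geometric Inverse Problems in Subsurface Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
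We study the cost of sampling the Bayesian posterior for the permeability in a steady Darcy flow, given $N$ noisy measurements of the head. The permeability jumps across interfaces. Both the interfaces and the log-permeability between them are unknown functions, with a fixed and sufficiently smooth Gaussian prior. The sampler is a Metropolis chain which proposes, with equal probability, a preconditioned Crank--Nicolson (pCN) step of size $N^{-1/2}$ or an independent draw from the prior. We prove that, for prior-almost every truth, the chain started from the prior reaches the exact infinite dimensional posterior in total variation in $O(N\log N)$ steps. Its decorrelation time in equilibrium is of order exactly $N$, and no step size does better. The chain is time-homogeneous and uses no gradients, tempering, truncation or preliminary estimator. Both proposals are needed. Prior draws alone take superpolynomial time, and we exhibit a two-layer medium for which the pCN steps alone take exponential time.
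\end{abstract}

\section{Introduction}

Predictions of groundwater and reservoir flow depend on the positions of geologic interfaces and on the permeability of the rock between them. The Bayesian approach describes what flow data say about these unknowns through a posterior measure, which is usually explored by Markov chain Monte Carlo (MCMC). The resulting error bars are reliable only if the chain has converged. Methods formulated on function space are designed so that refining the mesh does not slow convergence. It is much less well understood how convergence depends on the amount of data.

Iglesias, Lin and Stuart \cite{ILS} formulated geometric inverse problems for Darcy flow on function space and proved that the posterior is well-posed. They also made two empirical observations. First, their chains became more correlated as the data became more informative. Second, chains started from the prior often stayed for a long time in a mode of low probability, which led them to replace half of the local proposals by independent prior draws. In this paper we determine the rate of convergence of a sampler built on this device, and prove results that account for both observations. We allow the interfaces to be unknown functions, an extension proposed at the end of \cite{ILS}.

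\subsection{Literature Review: Convergence of MCMC}

The pCN method is reviewed in \cite{CRSW}. Dimension-independent spectral gaps for it, and for related methods, were proved in \cite{HSV,Vollmer} for a fixed likelihood. Nickl and Wang \cite[Section 1.2.1]{NW} point out that direct verification of the hypotheses of \cite{HSV} gives constants exponential in the number $N$ of observations, and they raise the problem of finding polynomial bounds. Explicit bounds for pCN under convexity assumptions appear in \cite{ALPW}. Metropolis chains for nearly Gaussian posteriors, started from warm distributions, are treated in \cite{BC,TY}.

For nonlinear PDE problems, polynomial bounds are known for Langevin algorithms \cite{NW,BN,Altmeyer,Nickl,CN}. These algorithms use gradients and a truncated prior, and must be started in a shrinking neighbourhood of the truth. For Darcy flow with smooth permeability, Wang \cite{Wang} recently constructed such a starting point in polynomial time, by means of a separate estimator. In the other direction, Bandeira, Maillard, Nickl and Wang \cite{BMNW} give regression models in which local chains, including pCN, need exponential time from a cold start. They ask whether non-local moves can overcome such barriers.

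\subsection{Literature Review: Darcy Flow and Geometric Priors}

Stable recovery of a sufficiently regular permeability from the head goes back to Richter \cite{Richter}. We use a weighted identity from Bonito, Cohen, DeVore, Petrova and Welper \cite{BCDPW}. Posterior consistency for smooth permeabilities is proved in \cite{GN}; see also \cite{Nickl}. Priors with function-valued interfaces were developed, and sampled by pCN, in \cite{ILuS}. Multimodality of geometric posteriors is documented in \cite{CW}. We know of no published bound, polynomial in $N$, on the cost of sampling a Darcy posterior with function-valued interfaces.

\subsection{Contribution of This Work}

Let $\mu_0$ be the prior, $\mu^y$ the posterior and $P$ the transition kernel of the sampler. We prove three results, each holding with probability tending to one over the noise.
\begin{itemize}
\item[(i)] The chain started from the prior satisfies
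\[
\tv(\mu_0P^k,\mu^y)\le N^2e^{-ck/N}+\delta_N,
\]
where $\delta_N$ decays faster than any power of $N$. Thus $O(N\log N)$ forward solves suffice (Theorem \ref{t:main}).
\item[(ii)] In equilibrium, correlations decay in $O(N)$ steps. For every step size, at least $cN$ steps are needed (Theorem \ref{t:main}).
\item[(iii)] Without the pCN proposals the mixing time is superpolynomial. Without the prior draws it can be exponential (Theorem \ref{t:trap}).
\end{itemize}
Results (i) and (ii) include the standard log-normal Darcy problem without interfaces.

The results are asymptotic in $N$, and the prior must be smooth: we need Sobolev order $\alpha\ge\alpha_0(d)$, where $\alpha_0$ is large and has not been optimized. Our interfaces do not meet each other or the boundary, so faults are excluded. We also update geometry and permeability jointly, whereas \cite{ILS} alternates between them.

The main difficulty is the burn-in. In polynomial time the prior draws reduce the misfit only by a logarithmic factor, which leaves the chain far outside the region where the posterior is nearly Gaussian. We show that, from there on, the accept-reject rule makes the chain follow a normalized gradient descent. The monotonicity argument of Hanke, Neubauer and Scherzer \cite{HNS} for the Landweber iteration then prevents the state from becoming rough. Closer to the truth we cannot use Hessian bounds, because moving an interface is not twice differentiable in $L^2$. Instead we compare the posterior with a Lipschitz image of a Gaussian measure. The passage from isoperimetry to mixing follows \cite{LS,GMT,ALPW}.

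Section \ref{s:forward} describes the forward model and Section \ref{s:bayes} the posterior. The main theorem is stated and proved in Section \ref{s:mcmc}, and Section \ref{s:example} treats each proposal on its own. The PDE estimates are proved in the Appendix.

\section{Forward Model}\label{s:forward}

In this section we define the flow model, the permeabilities and the observations, and state the four properties of the forward map that are used later.

\subsection{Darcy Flow Model}

Let $d\ge2$, and let $D$ be a smooth bounded domain in $\bbR^d$ or the slab $\mathbb T^{d-1}\times(0,1)$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(D,dx/|D|)$. The recharge $f\in C^\infty(\overline D)$ is known and strictly positive on $\overline D$. The head $p\in H^1_0(D)$ is the weak solution of
\[
-\nabla\cdot(\kappa\nabla p)=f .
\]

\subsection{Permeability Model}

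Let $\Gamma\subset D$ be a smooth compact hypersurface without boundary, possibly disconnected or empty, which cuts $D$ into smooth domains $D_1,\dots,D_n$. Let $\bn$ be a unit normal and let $[\,\cdot\,]$ denote the jump across $\Gamma$. Fix $0<\tau<\tau_0$ such that $(z,t)\mapsto z+t\bn(z)$ embeds $\Gamma\times[-\tau_0,\tau_0]$ in $D$. Fix $\chi\in C_c^\infty(-\tau_0,\tau_0)$, equal to $1$ near $0$, with $\tau\|\chi'\|_\infty<1$.

The unknown is $u=(u_g,u_\kappa)$, where $u_g$ is a function on $\Gamma$ and $u_\kappa$ is a function on $D\setminus\Gamma$. Put
\[
a=\tau\tanh u_g,\qquad \Psi_u(z+t\bn)=z+\bigl(t+a(z)\chi(t)\bigr)\bn,\qquad \kappa_u=\exp(u_\kappa\circ\Psi_u^{-1}),
\]
where the diffeomorphism $\Psi_u$ is the identity away from $\Gamma$. The interfaces thus form the graph of $a$ over $\Gamma$. This describes layers, channels and lenses. As in \cite{ILS}, we consider two cases.
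\begin{itemize}
\item Piecewise continuous: the parameter spaces are $\cH^t=H^t(\Gamma)\times H^t(D\setminus\Gamma)$.
\item Piecewise constant: $\Gamma\neq\emptyset$, $u_\kappa$ is constant on each $D_i$, and $\cH^t=H^t(\Gamma)\times\bbR^n$.
\end{itemize}
With $s=2d+6$ and a large integer $\alpha$, we use the three spaces
\[
H=\cH^\alpha\ \subset\ X=\cH^{\alpha-d}\ \subset\ \cB=\cH^{s}.
\]

Let $p_u$ be the head for $\kappa_u$. Then $\hat p_u=p_u\circ\Psi_u$ solves
\begin{equation}\label{e:pull}
-\nabla\cdot\bq_u=f_u,\qquad \bq_u=e^{u_\kappa}M_u\nabla\hat p_u,
\end{equation}
where $M_u=\det(D\Psi_u)(D\Psi_u)^{-1}(D\Psi_u)^{-T}$ and $f_u=\det(D\Psi_u)\,f\circ\Psi_u$. The normal flux $q_u=\bq_u\cdot\bn$ has the same value on both sides of $\Gamma$. We assume throughout that the true parameter $\ud\in X$ satisfies the following condition.

\begin{hypothesis}\label{h:reg}
Zero is a regular value of each of the functions $[u^\dagger_\kappa]$ and $q_{\ud}$ on $\Gamma$.
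\end{hypothesis}

The contrast and the flux may therefore change sign, provided that they do so transversally. The condition is open in $X$ and is vacuous when $\Gamma=\emptyset$. In the piecewise continuous case it holds almost surely under the prior (Proposition \ref{p:generic}).

\subsection{Observation Model}

Partition $D$ into $N$ cells of equal volume and diameter at most $CN^{-1/d}$. The datum $y_j$ is the average of $p_{\ud}$ over the $j$th cell, plus an independent standard Gaussian error. Any other fixed noise variance can be absorbed into $f$. Let $L_N$ replace a function by its cell averages, and set
\[
G(u)=L_N(p_u-p_{\ud}),\qquad r(u)=\|G(u)\|,\qquad \varphi=\tfrac12r^2,\qquad A=G'(\ud).
\]
From now on $N$ is large. Constants $c,C>0$ may depend on the model, the prior and $\ud$, but not on $N$ or on the noise.

\begin{theorem}\label{t:forward}
There are $m\ge100$ and $\alpha_0$, depending only on $d$, such that the following hold for $\alpha\ge\alpha_0$, with $\eta=1/(1000m)$ and $\ve=\eta^2$.
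\begin{itemize}
\item[(F1)] On the ball $\|u-\ud\|_\cB\le1$ the map $G:\cB\to L^2$ is differentiable. There $G'$ is bounded and $\frac12$-H\"older, and $\varphi'$ is Lipschitz, with constants independent of $N$.
\item[(F2)] If $R\ge1$, $\|u\|_\cB\le R$ and $\|u-v\|_\cB\le1$, then
\[
\|G(u)-G(v)\|\le CR^m(1+r(u))\|u-v\|_\cB .
\]
\item[(F3)] If $h\in X$ and $N^{-1}\le t\le1$, then $\|h\|_\cB\le C(t^{-\ve}\|Ah\|+t\|h\|_X)$.
\item[(F4)] If $N^{-1/2}\le\rho\le c$, $r(u)\le\rho$ and $\|u\|_X\le\rho^{-1/m}$, then $\|u-\ud\|_\cB\le\rho^{0.99}$.
\end{itemize}
\end{theorem}

The proof is in the Appendix. We enlarge $\alpha_0$ so that $d/(\alpha_0-d-s)\le\ve$, and assume that $\alpha\ge\alpha_0$.

\section{Bayesian Inverse Problem}\label{s:bayes}

We now define the prior and the likelihood, and describe the posterior near the truth. A sequence is called \emph{negligible} if it is $O(N^{-\gamma})$ for every $\gamma$.

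\subsection{Prior Modeling}

The prior $\mu_0$ is any centred Gaussian measure whose Cameron--Martin space is $H$, with a norm $\|\cdot\|_H$ equivalent to the Sobolev norm. Independent Whittle--Mat\'ern fields are an example. The prior does not depend on $N$.

Let $(\psi_j)$ be an orthonormal basis of $\cH^0$ which is orthogonal in $H$, with $\|\psi_j\|_H=\lambda_j^\alpha$ nondecreasing. The min-max principle gives $\lambda_j\ge cj^{1/d}$. By interpolation, $(\sum_j\lambda_j^{2t}\la u,\psi_j\ra_{\cH^0}^2)^{1/2}$ is an equivalent norm on $\cH^t$ for $0\le t\le\alpha$, and we use these norms on $X$ and $\cB$. Then $\mu_0(X)=1$, and $\int e^{c\|u\|_X^2}d\mu_0<\infty$ by Fernique's theorem.

For $0<t\le1$ let $\Pi_t$ project onto the modes with $\lambda_j^{\alpha-d-s}\le1/t$. Then
\begin{equation}\label{e:proj}
\operatorname{rank}\Pi_t\le Ct^{-\ve},\qquad \|h-\Pi_th\|_\cB\le t\|h\|_X,\qquad \|\Pi_th\|_H\le t^{-\ve}\|h\|_X .
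\end{equation}
In particular the unit ball of $X$ has a $t$-net in $\cB$ with at most $\exp(Ct^{-2\ve})$ points. Moreover,
\begin{equation}\label{e:ball}
\mu_0(\|u-\ud\|_\cB\le t)\ge\exp(-Ct^{-2\ve}).
\end{equation}
To see this, let $\Pi=\Pi_{ct}$ have rank $J$. The event in \eqref{e:ball} contains the intersection of the independent events $\|(I-\Pi)u\|_X\le C$ and $\|\Pi(u-\ud)\|_H\le ct$. Their probabilities are at least $1/2$ and $(ct/\sqrt J)^J\exp(-Ct^{-2\ve})$.

\begin{proposition}\label{p:generic}
In the piecewise continuous case, $\mu_0$-almost every $\ud$ satisfies Hypothesis \ref{h:reg}.
\end{proposition}

This too is proved in the Appendix.

\subsection{Likelihood}

Up to an additive constant, the negative log likelihood is
\[
\Phi(u)=N\varphi(u)-\sqrt N\la W,G(u)\ra ,
\]
where the noise $W$ is a standard Gaussian vector in the range of $L_N$.

\begin{lemma}\label{l:noise}
With probability at least $1-Ce^{-N^\eta}$ the following three statements hold. First,
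\begin{equation}\label{e:N1}
\tfrac14Nr(u)^2-5N^{2\eta}\le\Phi(u)\le Nr(u)^2+5N^{2\eta}\qquad\text{if }\|u\|_X\le N .
\end{equation}
Second, if $\|u\|_X\le N$, $\|u-\ud\|_\cB\le1$, $h\in X$, and $z$ is either $Ah$ or $(G'(u)-A)h$, then
\begin{equation}\label{e:N2}
|\la W,z\ra|\le N^\eta\|z\|+N^{-2}\|h\|_X .
\end{equation}
Third,
\begin{equation}\label{e:N3}
\int e^{c\|u\|_X^2-\Phi(u)}\mu_0(du)\le e^{N^\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of the vectors $G(u)/(1+r(u))$ with $\|u\|_X\le N$, together with the vectors $z$ above with $\|h\|_X\le1$. By (F1) and (F2), nets of radius $N^{-2m}$ in $\cB$ for $u$ and $h$ yield an $N^{-3}$-net of $\mathcal S$. The logarithm of its cardinality is at most $CN^{(4m+2)\ve}\le N^\eta$. By a union bound, outside an event of probability $Ce^{-N^\eta}$ we have $|\la W,z\ra|\le N^\eta\|z\|$ on the net and $\|W\|\le2\sqrt N$. Hence $|\la W,z\ra|\le N^\eta\|z\|+N^{-2}$ on $\mathcal S$.

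This proves \eqref{e:N2}. It also gives $\sqrt N|\la W,G(u)\ra|\le2N^{1/2+\eta}r(u)+1$, which implies \eqref{e:N1}. Finally, $\mathbb Ee^{-\Phi(u)}=1$ for each $u$, so \eqref{e:N3} follows from Markov's inequality.
\end{proof}

We call the data \emph{typical} if \eqref{e:N1}--\eqref{e:N3} hold. For the rest of the paper the data are fixed and typical.

\subsection{Posterior Distribution}

The posterior is $\mu^y(du)=Z^{-1}e^{-\Phi(u)}\mu_0(du)$. From \eqref{e:ball} with $t=N^{-1/2}$, (F1), \eqref{e:N1} and \eqref{e:N3} we obtain $e^{-CN^{2\eta}}\le Z\le e^{N^\eta}$. By \eqref{e:N3} and \eqref{e:N1}, the events $\|u\|_X>N^{2\eta}$ and $r(u)>N^{-1/2+2\eta}$ then have posterior probability at most $e^{-cN^{4\eta}}$. Applying (F4) with $\rho=N^{-1/2+2\eta}$ gives
\begin{equation}\label{e:conc}
\mu^y\bigl(\|u-\ud\|_\cB\le N^{-2/5},\ \|u\|_X\le N^{2\eta}\bigr)\ge1-e^{-N^{3\eta}} .
\end{equation}

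We need to understand $\mu^y$ on much larger sets. Define
\begin{align*}
\Omega&=\{u:\|u-\ud\|_\cB\le N^{-0.03},\ \|u\|_X\le N^{0.47}\},\\
\Omega'&=\{u:\|u-\ud\|_\cB\le N^{-0.035},\ \|u\|_X\le N^{0.465}\}.
\end{align*}

\begin{proposition}\label{p:gauss}
There is a probability measure $\tilde\mu$ on $X$ with the following properties.
\begin{itemize}
\item[(a)] $d\mu^y/d\tilde\mu=1+o(1)$ uniformly on $\Omega$, and $\tilde\mu(X\setminus\Omega')\le e^{-N^{0.92}}$.
\item[(b)] If $\tilde\mu(S)=v\le2/3$ and $0<t\le1$, then
\[
\tilde\mu\bigl(S+\{h:\|h\|_H\le t\}\bigr)\ge v+ctv\sqrt{\log(1/v)} .
\]
\item[(c)] For $z\in L^2$, the variance of $\la Au,z\ra$ under $\tilde\mu$ is at most $4\|z\|^2/N$.
\end{itemize}
\end{proposition}

\begin{proof}
Give $H$ the Hilbert norm $|h|=(N\|Ah\|^2+\|h\|_H^2)^{1/2}$, with inner product $(\cdot,\cdot)$. By (F3) with $t=N^{-1/2}$,
\begin{equation}\label{e:Q}
\|h\|_\cB\le CN^{-1/2+\ve}|h| .
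\end{equation}
Let $\Pi=\Pi_{N^{-2}}$. Its range, with the norm $|\cdot|$, is a Euclidean space of dimension $J\le CN^{2\ve}$. On this space put
\[
V(x)=\Phi(\ud+x)+\tfrac12\|x+\Pi\ud\|_H^2 .
\]
Let $\varrho=N^{0.471}$. If $u\in\Omega$ and $x=\Pi(u-\ud)$, then \eqref{e:proj} gives $|x|\le\varrho$ and $\|u-\ud-x\|_\cB\le N^{-3/2}$. By (F1) and \eqref{e:N2}, $\Phi(u)=\Phi(\ud+x)+o(1)$. Hence, on $\Omega$ and up to a factor $1+o(1)$, the posterior is proportional to the product of $e^{-V(x)}dx$ and the prior law of $(I-\Pi)u$.

Define $x_*$ in the range of $\Pi$ by requiring $(x_*,h)=\sqrt N\la W,Ah\ra-\la\Pi\ud,h\ra_H$ for all $h$ in that range. Then $|x_*|\le2N^\eta$. For $|x|\le4\varrho$ we have $\|x\|_\cB\le N^{-0.028}$ by \eqref{e:Q}. So (F1) and \eqref{e:Q} give
\[
\sqrt N\|(G'(\ud+x)-A)h\|\le N^{-0.013}|h|,\qquad \sqrt N\|G(\ud+x)-Ax\|\le N^{-0.013}|x| .
\]
Differentiating $V$ and using \eqref{e:N2}, we find
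\[
|\nabla V(x)-(x-x_*)|\le\delta(1+|x-x_*|)\quad\text{for }|x|\le4\varrho,\qquad\delta=N^{-0.01}.
\]

We now straighten $V$ by a radial change of variables. Take a smooth cutoff $\chi_1$ which equals $1$ on $[2,2\varrho]$, vanishes outside $[1,3\varrho]$ and satisfies $|\chi_1'(t)|\le C/t$. Set
\[
\omega(z)=\chi_1(|z|)\bigl(V(x_*+z)-V(x_*)-\tfrac12|z|^2\bigr),\qquad \Sigma(z)=z\sqrt{1+2\omega(z)/|z|^2}.
\]
Then $|\omega(z)|\le C\delta|z|^2$ and $|\nabla\omega(z)|\le C\delta|z|$, so $\|D\Sigma-I\|\le C\delta$ everywhere. Thus $\Sigma$ is a $C^1$ diffeomorphism, and $\det D\Sigma=e^{O(\delta J)}=1+o(1)$. For $|z|\le2\varrho$ we have $\frac12|\Sigma(z)|^2=V(x_*+z)-V(x_*)+O(\delta)$.

Let $g$ be a standard Gaussian vector in our Euclidean space and let $\xi\sim\mu_0$ be independent of it. Define $\tilde\mu$ to be the law of
\begin{equation}\label{e:image}
\Pi\ud+x_*+\Sigma^{-1}(g)+(I-\Pi)\xi .
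\end{equation}
On $\Omega$ the measures $\tilde\mu$ and $\mu^y$ are proportional up to a factor $1+o(1)$. By \eqref{e:proj} and \eqref{e:Q}, the point \eqref{e:image} lies in $\Omega'$ whenever $|g|,\|\xi\|_X\le N^{0.462}$. This gives the tail bound in (a). Both measures give $\Omega$ mass $1-o(1)$, by this bound and \eqref{e:conc}, so (a) follows.

The map \eqref{e:image} is $2$-Lipschitz from the Cameron--Martin norm of $(g,\xi)$ to the norm $|\cdot|$, which dominates both $\|\cdot\|_H$ and $\sqrt N\|A\cdot\|$. The Gaussian Poincar\'e inequality gives (c). By the Gaussian isoperimetric inequality \cite{Borell}, the left side of (b) is at least $F(F^{-1}(v)+t/2)$, where $F$ is the standard normal distribution function. Since $F'\ge cv\sqrt{\log(1/v)}$ on $[F^{-1}(v),F^{-1}(v)+1/2]$, this proves (b).
\end{proof}

\section{MCMC Algorithm}\label{s:mcmc}

\subsection{The Sampler and Its Rate of Convergence}

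\begin{algorithm}\label{alg}
Fix $\beta\in(0,1]$. Given $u^k$, draw independently a fair coin, $\xi_k\sim\mu_0$ and a standard exponential variable $E_k$.
\begin{enumerate}
\item[(1)] According to the coin, make the \emph{local} proposal $v=\sqrt{1-\beta^2}\,u^k+\beta\xi_k$ or the \emph{global} proposal $v=\xi_k$.
\item[(2)] Set $u^{k+1}=v$ if $\Phi(v)-\Phi(u^k)\le E_k$, and $u^{k+1}=u^k$ otherwise.
\end{enumerate}
\end{algorithm}

Write $Q_\beta$ for the local proposal kernel, so that $Q_1$ is the global one. Both are reversible for $\mu_0$. The acceptance probability is $\mathsf a(u,v)=1\wedge e^{\Phi(u)-\Phi(v)}$, so the transition kernel $P$ is reversible for $\mu^y$. We measure correlation in equilibrium by
\[
\mathrm{Cor}(k)=\sup_{|\phi|\le1}\mathrm{Cov}\bigl(\phi(u^0),\phi(u^k)\bigr),\qquad u^0\sim\mu^y .
\]

\begin{theorem}[\bf Main Theorem]\label{t:main}
Let $\alpha\ge\alpha_0(d)$, let $\ud\in X$ satisfy Hypothesis \ref{h:reg}, and let $b>0$. There are constants $c,C>0$ and a negligible sequence $\delta_N$ such that, for all large $N$, with probability at least $1-Ce^{-N^\eta}$ over the noise, the following hold for all $k\ge0$.
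\begin{itemize}
\item[(i)] If $\beta=bN^{-1/2}$, then $\tv(\mu_0P^k,\mu^y)\le N^2e^{-ck/N}+\delta_N$.
\item[(ii)] If $\beta=bN^{-1/2}$, then $\mathrm{Cor}(k)\le Ce^{-ck/N}+\delta_N$.
\item[(iii)] For every $\beta\in(0,1]$, $\mathrm{Cor}(k)\ge\frac25-Ck/N$.
\end{itemize}
\end{theorem}

In the next two subsections $\beta=bN^{-1/2}$, and constants may depend on $b$. We will use that, except with negligible probability,
\begin{equation}\label{e:tame}
\|\xi_k\|_X\le\log N\quad\text{and}\quad E_k\le\log^2N\qquad\text{for all }k\le N^2 .
\end{equation}

\subsection{Burn-In}

Set $r_*=N^{-1/20}$, $T=\lceil N^{2/3}\rceil$ and $\Omega_0=\{u:r(u)\le r_*,\ \|u\|_X\le r_*^{-1/m}\}$. By (F4), $\Omega_0\subset\Omega'$.

\begin{proposition}\label{p:burn}
If $u^0\sim\mu_0$, then the chain enters $\Omega_0$ by time $T$, except with negligible probability.
\end{proposition}

\begin{proof}
Let $\rho_1=(\log N)^{-2m}$ and $k_0=\lceil N^{1/3}\rceil$, and define
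\[
\cF=\{u: r_*<r(u)\le3\rho_1,\ \|u\|_X\le r(u)^{-1/m}\}.
\]
We show that the chain is in $\cF\cup\Omega_0$ at time $k_0$, that it can leave $\cF$ only into $\Omega_0$, and that it must leave by time $T$.

\emph{Step 1: the gradient on $\cF$.} Let $u\in\cF$ and $r=r(u)$. By (F4), $\|u-\ud\|_\cB\le r^{0.99}$. So (F1) gives $\|G(u)-G'(u)(u-\ud)\|\le Cr^{1.4}$. Since $\varphi'(u)h=\la G(u),G'(u)h\ra$, it follows that
\begin{equation}\label{e:cone}
\varphi'(u)h\ge r^2/2\qquad\text{whenever }\|h-(u-\ud)\|_\cB\le r^{5/4}.
\end{equation}
Let $g(u)$ be the gradient of $\varphi$ in $H$. By \eqref{e:proj}, the vector $h=\Pi_{r^2}(u-\ud)$ is admissible in \eqref{e:cone}, and $\|h\|_H\le Cr^{-2\ve-1/m}$. Together with (F1) this gives
\begin{equation}\label{e:grad}
N^{-0.101}\le r^{2.02}\le\|g(u)\|_H\le Cr .
\end{equation}

\emph{Step 2: a good event.} Put $e_k=g(u^k)/\|g(u^k)\|_H$ if $u^k\in\cF$, and $e_k=\psi_1/\|\psi_1\|_H$ otherwise. The functional $\la e_k,\cdot\ra_H$ extends continuously to $\cB$. Given the past and the $k$th coin, $\zeta_k=\la e_k,\xi_k\ra_H$ is standard normal. Let $I_k$ be the indicator that step $k$ is local and $\zeta_k<0$. The conditional mean of $I_k\xi_k$ given the past is $-c_0e_k$, where $c_0=1/(2\sqrt{2\pi})$.

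Except with negligible probability, \eqref{e:tame} holds, $\|u^0\|_X\le\log N$, and:
\begin{itemize}
\item[(a)] some global proposal before time $k_0$ has $r\le\rho_1$;
\item[(b)] at most $N^{0.34}$ times $k<T$ have $|\zeta_k|\le N^{-1/3}$;
\item[(c)] at least $T/20$ steps in $[k_0,T)$ are local and have $\zeta_k\le-1$;
\item[(d)] $\|\sum_{j<k}(I_j\xi_j+c_0e_j)\|_X\le N^{0.34}$ for all $k\le T$.
\end{itemize}
Indeed, (F1) and \eqref{e:ball} give $\mu_0(r\le\rho_1)\ge N^{-o(1)}$, which proves (a). Claims (b) and (c) are binomial tail bounds. For (d), Burkholder's inequality in the Hilbert space $X$ bounds the $\gamma$th moment of the maximum by $C_\gamma T^{\gamma/2}$, for every $\gamma\ge2$. We work on this event from now on.

For $k\le T$ we have $\|u^k\|_X\le(1+k\beta)\log N\le N$. In particular $\|u^{k_0}\|_X\le2\log N$. Each step raises $\Phi$ by at most $\log^2N$, and $T\log^2N=o(Nr_*^2)$. So \eqref{e:N1} gives
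\begin{equation}\label{e:mono}
r(u^k)\le3\max\{r(u^j),r_*\}\qquad\text{for }j\le k\le T .
\end{equation}
After any step, $\Phi$ is at most its value at the proposal, whether or not the proposal was accepted. The same argument, with (a), therefore gives $r(u^k)\le3\rho_1$ for $k_0\le k\le T$.

\emph{Step 3: a local step from $\cF$.} Let $u^k\in\cF$. The local proposal is $v=u^k+\beta\xi_k-\beta'u^k$, where $0\le\beta'\le\beta^2$. By (F1) and \eqref{e:N2},
\[
\Phi(v)-\Phi(u^k)=N\beta\|g(u^k)\|_H\,\zeta_k+O(N^{0.01}).
\]
By \eqref{e:grad} the coefficient of $\zeta_k$ is at least $bN^{0.399}$. Hence, if $|\zeta_k|>N^{-1/3}$, the proposal is accepted exactly when $\zeta_k<0$. If $\zeta_k\le-1$, then $\Phi$ falls by at least $N^{0.39}$.

\emph{Step 4: the state stays smooth.} Let $k_0\le k\le T$, and suppose that $u^j\in\cF$ for $k_0\le j<k$. Put $\rho=\max\{r(u^k),r_*\}\le3\rho_1$. We claim that $\|u^k\|_X\le\rho^{-1/m}$, so that $u^k\in\cF\cup\Omega_0$.

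Let $i$ be the last time in $(k_0,k]$ at which the state is a newly accepted global proposal, or $i=k_0$ if there is none. Then $\|u^i\|_X\le2\log N$. For $i\le j\le k$ write
\[
u^j=u^i+w_j+\Delta_j,\qquad w_j=-c_0\beta\sum_{l=i}^{j-1}e_l\in H .
\]
By Step 3, the increment at a time $l\in[i,k)$ with $|\zeta_l|>N^{-1/3}$ is $I_l(\beta\xi_l-\beta'u^l)$. Using (d), (b) and the bound $\|u^l\|_X\le N^{0.001}$ on $\cF$, we get
\[
\|\Delta_j\|_X\le2\beta N^{0.34}+\beta N^{0.34}\log N+T\beta^2N^{0.001}\le N^{-0.15}\le\rho^3 .
\]
Let $z=\Pi_{\rho^2}(u^i-\ud)$. For $i\le j<k$ we have $r(u^j)\ge\rho/3$ by \eqref{e:mono}. Hence
\[
\|z+w_j-(u^j-\ud)\|_\cB\le C\rho^2\log N\le r(u^j)^{5/4}.
\]
Now \eqref{e:cone} and \eqref{e:grad} give $\la e_j,z+w_j\ra_H\ge cr_*\ge c_0\beta$. Therefore
\[
\|z+w_{j+1}\|_H^2=\|z+w_j\|_H^2-2c_0\beta\la e_j,z+w_j\ra_H+c_0^2\beta^2\le\|z+w_j\|_H^2 .
\]
It follows that $\|w_k\|_H\le2\|z\|_H\le C\rho^{-2\ve}\log N$. Since $\log N\le C\rho^{-1/(2m)}$, we obtain $\|u^k\|_X\le C\rho^{-2\ve-1/(2m)}\le\rho^{-1/m}$, as claimed.

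\emph{Step 5: exit.} If the chain avoids $\Omega_0$ up to time $T$, then by Step 4 it lies in $\cF$ throughout $[k_0,T]$. By Step 3 and (c),
\[
\Phi(u^T)\le N+T\log^2N-TN^{0.39}/20<-N .
\]
This contradicts \eqref{e:N1}.
\end{proof}

\subsection{Equilibration}

Let $\pi$ be $\mu^y$ conditioned on $\Omega$, and let $P_\Omega$ be the chain which also rejects all proposals outside $\Omega$. It is reversible for $\pi$ and serves only as a tool in the proof. For $S\subset\Omega$ put $\mathcal Q(S)=\int_SP_\Omega(u,\Omega\setminus S)\pi(du)$, and let $v_0=e^{-N^{0.91}}$.

\begin{lemma}\label{l:cond}
If $\pi(S)=v\in[v_0,1/2]$, then $\mathcal Q(S)\ge c\beta v\sqrt{\log(1/v)}$.
\end{lemma}

\begin{proof}
Choose $C_0$ with $\mu_0(\|\xi\|_X\le C_0)\ge1/2$. If $u\in\Omega'$ and $\|\xi\|_X\le C_0$, then the local proposal $w$ lies in $\Omega$. By (F1) and \eqref{e:N2},
\[
\Phi(w)-\Phi(u)=\beta\bigl(N\varphi'(u)\xi-\sqrt N\la W,A\xi\ra\bigr)+O(1).
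\]
The first term is odd in $\xi$. Hence there is a constant $a_0\in(0,1)$ such that
\[
\int_\Omega\mathsf a(u,w)Q_\beta(u,dw)\ge a_0\qquad\text{for all }u\in\Omega' .
\]

Let $u,u'\in\Omega'$ satisfy $\|u-u'\|_H\le a_0\beta$. The Cameron--Martin formula and Pinsker's inequality give $\tv(Q_\beta(u,\cdot),Q_\beta(u',\cdot))\le a_0/2$. Label the points so that $\Phi(u)\le\Phi(u')$; then $\mathsf a(u',w)\ge\mathsf a(u,w)$ for all $w$. Both $P_\Omega(u,\cdot)$ and $P_\Omega(u',\cdot)$ therefore dominate the measure
\[
\tfrac12\,1_\Omega(w)\,\mathsf a(u,w)\min\{Q_\beta(u,dw),Q_\beta(u',dw)\},
\]
whose mass is at least $a_0/4$. Consequently no point of
\[
S_1=\{u\in\Omega'\cap S:P_\Omega(u,\Omega\setminus S)<a_0/8\}
\]
is within $H$-distance $a_0\beta$ of a point of
\[
S_2=\{u\in\Omega'\setminus S:P_\Omega(u,S)<a_0/8\}.
\]

Put $S_3=\Omega'\setminus(S_1\cup S_2)$. By reversibility, $\mathcal Q(S)\ge a_0\pi(S_3)/16$. If $\pi(S_3)\ge v/4$ we are done, because $\beta\sqrt{\log(1/v_0)}\le1$. Otherwise Proposition \ref{p:gauss}(a) gives $v/3\le\tilde\mu(S_1)\le4v/3$. Part (b) then gives
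\[
\tilde\mu(S_3)+\tilde\mu(X\setminus\Omega')\ge c\beta v\sqrt{\log(1/v)} .
\]
The second term on the left is $o(\beta v_0)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{p:equil}
Let $\nu$ be a measure on $\Omega$ of mass $|\nu|\le1$, with $\nu\le M\mu^y$ and $1\le M\le e^{2N^{0.9}}$. Then, for all $k\ge0$,
\[
\tv(\nu P^k,|\nu|\mu^y)\le C\sqrt{\log(1+M)}\,e^{-ck/N}+\delta_N,
\]
where $\delta_N$ is negligible and does not depend on $\nu$ or $k$.
\end{proposition}

\begin{proof}
Norms and variances in this proof refer to $L^2(\pi)$. Let $\cE$ be the Dirichlet form of $P_\Omega$. Suppose that $0\le\phi\le M$ and $\pi(\phi>0)\le v\le1/2$. By Lemma \ref{l:cond} and the Cauchy--Schwarz inequality,
\[
c\beta\sqrt{\log(1/v)}\,\bigl(\|\phi\|^2-M^2v_0\bigr)\le\int_0^{M^2}\mathcal Q(\phi^2>t)\,dt\le\sqrt{2\cE(\phi)}\,\|\phi\| .
\]
Hence
\begin{equation}\label{e:FK}
\cE(\phi)\ge cN^{-1}\log(1/v)\bigl(\|\phi\|^2-2M^2v_0\bigr).
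\end{equation}

Let $F_k=d(\nu P_\Omega^k)/d\pi\le M$ and $V_k=\mathrm{Var}(F_k)$. Suppose that $V_k\ge8M^2v_0$. If $V_k\ge8$, apply \eqref{e:FK} to $\phi=(F_k-V_k/4)_+$, for which $\pi(\phi>0)\le4/V_k$ and $\|\phi\|^2\ge V_k/2$. If $V_k<8$, apply it with $v=1/2$ to the positive and negative parts of $F_k$ minus its median. In both cases
\[
\cE(F_k)\ge cN^{-1}(1+V_k)\log(1+V_k).
\]

The operator $P_\Omega$ is positive semidefinite, by an argument from \cite{RS}. Indeed, with $w=d\pi/d\mu_0$, the accepted moves contribute
\[
\int_0^\infty\bigl\la\phi1_{w>t},\tfrac12(Q_\beta+Q_1)(\phi1_{w>t})\bigr\ra_{L^2(\mu_0)}dt
\]
to its quadratic form, and the Ornstein--Uhlenbeck operators $Q_\beta$ are positive semidefinite. The rejected moves contribute a nonnegative term. Thus $V_k-V_{k+1}\ge\cE(F_k)$. By concavity of the logarithm,
\[
\log(1+V_{k+1})\le(1-c/N)\log(1+V_k)\qquad\text{while }V_k\ge8M^2v_0 .
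\]
The sequence $V_k$ is nonincreasing, $V_0\le M$, and $M^2v_0$ is negligible. Also $\tv(\nu P_\Omega^k,|\nu|\pi)^2\le\min\{1,V_k\}\le2\log(1+V_k)$. This proves the proposition with $P_\Omega$ and $\pi$ in place of $P$ and $\mu^y$. By \eqref{e:conc}, $\tv(\pi,\mu^y)$ is negligible.

It remains to compare the two chains, which we drive by the same random variables. Except with negligible probability, \eqref{e:tame} holds and the restricted chain stays in $\Omega'$ up to time $N^2$, since $N^2M\pi(\Omega\setminus\Omega')$ is negligible. On this event all local proposals lie in $\Omega$. A global proposal which passes the test in Algorithm \ref{alg} has $r(\xi_k)\le CN^{-0.035}$ by \eqref{e:N1}, and so lies in $\Omega$ by (F4). The chains therefore agree up to time $N^2$. For later times, use that $\tv(\nu P^k,|\nu|\mu^y)$ is nonincreasing in $k$.
\end{proof}

\subsection{Proof of the Main Theorem}

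\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Both proposals preserve $\mu_0$, so $\mu_0P\le2\mu_0$ and $\mu_0P^j\le2^j\mu_0$. For $j\le T$, let $\nu_j$ be the law of $u^j$ restricted to the event that $j$ is the first entrance time into $\Omega_0$. By \eqref{e:N1} and the bound $Z\le e^{N^\eta}$,
\[
\nu_j\le2^T1_{\Omega_0}Ze^{\Phi}\mu^y\le e^{2N^{0.9}}\mu^y .
\]
By Proposition \ref{p:burn}, $1-\sum_j|\nu_j|$ is negligible. For $k\ge T$, apply Proposition \ref{p:equil} to each $\nu_jP^{k-j}$ and sum over $j$. For $k<T$ the claim is trivial.

(ii) For $|\phi|\le1$, apply Proposition \ref{p:equil} with $\nu=\frac12(1+\phi)1_\Omega\,\mu^y$ and $M=1$, and use \eqref{e:conc}.

(iii) Let $w=d\mu^y/d\mu_0$, which is bounded. The mean acceptance rate of $Q_\beta$ is
\[
\bar{\mathsf a}(\beta)=\iint\min\{w(u),w(v)\}\,\mu_0(du)Q_\beta(u,dv).
\]
Define $\ell(u)=(\la Au,A\psi_1\ra,\la Au,A\psi_2\ra)\in\bbR^2$, and let $\bar\ell$ be its mean under $\tilde\mu$. By (F3) with a small fixed $t$, the Gram matrix of $A\psi_1,A\psi_2$ is invertible uniformly in $N$. So under $Q_\beta(u,\cdot)$ the vector $\ell(v)$ has a density bounded by $C/\beta^2$. By symmetry, $\bar{\mathsf a}(\beta)$ is at most twice the integral over the pairs with $|\ell(v)-\bar\ell|\le|\ell(u)-\bar\ell|$. Using Proposition \ref{p:gauss}(a),(c) and \eqref{e:conc}, we obtain
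\[
\bar{\mathsf a}(\beta)\le2\int\min\{1,C\beta^{-2}|\ell(u)-\bar\ell|^2\}\,\mu^y(du)\le\frac C{N\beta^2}.
\]

Now let $\phi_j(u)=\sin(\lambda_j^\alpha\la u,\psi_j\ra_{\cH^0})$. Under $\mu_0(du)Q_\beta(u,dv)$ the pairs $(\phi_j(u),\phi_j(v))$, $j\ge1$, are independent and identically distributed, and $\mathbb E(\phi_j(u)-\phi_j(v))^2\le2\beta^2$. A bounded i.i.d.\ sequence converges weakly in $L^2$ to its mean. Letting $j\to\infty$ with $N$ fixed, and writing $\cE_P$ for the Dirichlet form of $P$, we therefore get
\[
\mathrm{Var}_{\mu^y}(\phi_j)\to\frac{1-e^{-2}}2>\frac25,\qquad \lim_j\cE_P(\phi_j)\le\tfrac12\bigl(\beta^2\bar{\mathsf a}(\beta)+\bar{\mathsf a}(1)\bigr)\le\frac CN .
\]
By the spectral theorem, the covariance of $\phi_j$ at lag $k$ is at least $\mathrm{Var}_{\mu^y}(\phi_j)-k\cE_P(\phi_j)$. This proves (iii).
\end{proof}

\begin{remark}
The bound in (i) does not deteriorate under mesh refinement. The proof shows that, except with negligible probability, all states and proposals up to time $N^2$ satisfy $\|u\|_X\le N$ and $\|u\|_\cB\le C\log N$. Suppose that a discretized potential is within $\delta$ of $\Phi$ on this set. Each accept-reject decision then changes with probability at most $2\delta$. So (i) holds for the discretized chain for $k\le N^2$, with the additional error $2k\delta$.
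\end{remark}

\section{Example. A Two-Layer Model With a Trap}\label{s:example}

We now show that neither proposal can be dropped. The local chain fails because exchanging the roles of two layers produces a false mode, which is separated from the truth by the homogeneous media.

\begin{theorem}\label{t:trap}
Let the data be typical and let $u^0\sim\mu_0$.
\begin{itemize}
\item[(i)] Suppose that only global proposals are used. For every $\gamma$, the total variation distance from $\mu^y$ after $N^\gamma$ steps tends to $1$.
\item[(ii)] There are a two-layer piecewise constant model and a truth satisfying Hypothesis \ref{h:reg} with the following property. If only local proposals with $\beta=bN^{-1/2}$ are used, then the total variation distance from $\mu^y$ stays above $c$ for $e^{cN}$ steps.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The state at time $k$ is one of $k+1$ prior draws. By considering the first $J$ modes, we see that the set in \eqref{e:conc} has prior mass at most $C_JN^{-2J/5}$, for every $J$. A union bound completes the proof.

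(ii) Let $D$ be the slab, $f=1$, $\Gamma=\{x_d=1/2\}$ with upward normal, and let $D_1$ be the lower layer. For $\Lambda,\theta>0$ put
\[
\ud=\bigl(\Lambda\sin2\pi x_1,\ (\theta,0)\bigr),\qquad u^\circ=\bigl(-\Lambda\sin2\pi x_1,\ (0,\theta)\bigr).
\]
Both permeabilities have the form $\exp(\theta1_E)$. As $\tau\to1/2$ and $\Lambda\to\infty$, both sets $E$ converge in measure to $S=\{0<x_1<1/2\}$.

Let $p_0=x_d(1-x_d)/2$, and define the bounded operator $\mathcal L:L^2\to H^1_0$ by $-\Delta\mathcal Lg=\nabla\cdot(g\nabla p_0)$. The head for $\exp(\theta1_E)$ is $p_0+\theta\mathcal L1_E+O(\theta^2)$ in $H^1_0$, uniformly in $E$. Since $-\Delta\mathcal L1_S=-1_S$ is not constant, the $L^2$ distance $\sigma$ from $\mathcal L1_S$ to the line $\bbR p_0$ is positive. Choose $\tau$ and $\Lambda$ so that both functions $\mathcal L1_E$ are within $\sigma/20$ of $\mathcal L1_S$. For small $\theta$,
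\[
\|p_{u^\circ}-p_{\ud}\|\le\theta\sigma/9,\qquad\operatorname{dist}(p_{\ud},\bbR p_0)\ge0.9\,\theta\sigma .
\]
At $\theta=0$ the normal flux is $-\tau\tanh(\Lambda\sin2\pi x_1)$, for which zero is a regular value. So Hypothesis \ref{h:reg} holds for small $\theta>0$. Fix such a $\theta$.

Let $\mathsf c(u)=u_{\kappa,1}-u_{\kappa,2}$. If $|\mathsf c(u)|\le\delta$, then $p_u$ is a multiple of $p_0+O(\delta)$, whatever the interface. For a small fixed $\delta<\theta/2$ and large $N$, it follows that $r\ge\theta\sigma/2$ on $\mathcal W=\{|\mathsf c|\le\delta\}$. On a small ball $\mathcal U\subset X$ about $u^\circ$ we have $r\le\theta\sigma/8$ and $\mathsf c<-\delta$. Moreover $\mu_0(\mathcal U)>0$.

The measure $e^{-\Phi}\mu_0$ is invariant. By \eqref{e:N1} and \eqref{e:N3}, for every $k$,
\[
\mathbb P(u^0\in\mathcal U,\ u^k\in\mathcal W)\le e^{\sup_{\mathcal U}\Phi}\int_{\mathcal W}e^{-\Phi}d\mu_0\le e^{-cN}.
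\]
A step from $\{\mathsf c<-\delta\}$ to $\{\mathsf c>\delta\}$ requires $\beta\,\mathsf c(\xi_k)>\delta$, which also has probability at most $e^{-cN}$. Thus $\mathbb P(\mathsf c(u^k)<0)\ge\mu_0(\mathcal U)-2ke^{-cN}$. On the other hand, $\mu^y(\mathsf c<0)\to0$ by \eqref{e:conc}.
\end{proof}

Theorem \ref{t:main} applies to this medium. Adding the prior draws therefore reduces the mixing time from at least $e^{cN}$ to $O(N\log N)$.

\section{Conclusion}

We have determined how the cost of a derivative-free function-space sampler grows with the amount of data, for a nonlinear inverse problem with unknown interfaces. Burn-in from the prior takes $O(N\log N)$ forward solves, and each further nearly uncorrelated sample takes order $N$. The prior draws select the correct basin. The pCN steps then descend through it and explore the posterior.

Sections \ref{s:bayes} and \ref{s:mcmc} use the PDE only through (F1)--(F4), so Theorem \ref{t:main} holds for any forward map with these properties. Several questions remain open. One is the least smoothness of the prior for which the theorem holds. Another is the treatment of faults and of interfaces which reach the boundary, where corner singularities limit the regularity of the head. A third is the analysis of alternating updates of geometry and permeability, for which the drift during burn-in is no longer parallel to the gradient.

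\section{Appendix}

Spaces $C^k$ and $H^k$ on $D\setminus\Gamma$ are understood piecewise, up to the boundary of each $D_i$. For $R\ge1$ we write $C_R$ for a quantity bounded by $CR^{m'}$, where $m'$ depends only on $d$. If $\|u\|_\cB\le R$, then $C_R^{-1}\le M_u\le C_R$, and $\det D\Psi_u$ is bounded above and below by positive constants. Let $\kappa_{\min}=\inf\kappa_u$. A dagger marks quantities evaluated at $\ud$.

\begin{lemma}\label{l:reg}
For $k\ge2$ the map $u\mapsto\hat p_u$ is smooth from $\cH^{k+d+2}$ to $H^1_0(D)\cap H^k(D\setminus\Gamma)$, with derivatives bounded on bounded sets. If $\|u\|_\cB\le R$, then
\[
\|\hat p_u\|_{C^4}\le\frac{C_R}{\kappa_{\min}},\qquad\|\hat p_u'h\|_{H^1}\le\frac{C_R}{\kappa_{\min}}\|h\|_\cB,\qquad\frac1{\kappa_{\min}}\le C_R(1+r(u)).
\]
\end{lemma}

\begin{proof}
Let $K=e^{u_\kappa}M_u$. By regularity for transmission problems \cite[Chapter 4]{McLean}, the map $w\mapsto(\nabla\cdot(K\nabla w)|_{D\setminus\Gamma},[\bn\cdot K\nabla w])$ is an isomorphism from $H^1_0(D)\cap H^k(D\setminus\Gamma)$ onto $H^{k-2}(D\setminus\Gamma)\times H^{k-3/2}(\Gamma)$. It is linear in $K\in C^k$, and its inverse is bounded in terms of the norm and ellipticity of $K$. This gives the first assertion.

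The contrast may be exponential in $R$, so for the bounds we use weighted norms. If $w\in H^1_0$ solves $-\nabla\cdot(K\nabla w)=g+\nabla\cdot(e^{u_\kappa}\mathbf g)$, then testing with $w$ gives
\begin{equation}\label{e:energy}
\|e^{u_\kappa/2}\nabla w\|\le C_R\bigl(\kappa_{\min}^{-1/2}\|g\|+\|e^{u_\kappa/2}\mathbf g\|\bigr).
\end{equation}
Apply to \eqref{e:pull} a product of $j\le d+3$ fixed smooth vector fields tangent to $\Gamma\cup\partial D$. Each derivative of $K$ that arises is $e^{u_\kappa}$ times a matrix bounded by $C_R$. The resulting derivative $w$ of $\hat p_u$ therefore solves an equation of the above form. Here $\|g\|\le C_R$, and $\mathbf g$ is a combination, with coefficients bounded by $C_R$, of gradients of such derivatives of order less than $j$. By induction, $\|e^{u_\kappa/2}\nabla w\|\le C_R\kappa_{\min}^{-1/2}$, and so $\|\nabla w\|\le C_R/\kappa_{\min}$. The remaining normal derivatives are obtained successively from
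\[
\nabla\cdot(M_u\nabla\hat p_u)+\nabla u_\kappa\cdot M_u\nabla\hat p_u=-e^{-u_\kappa}f_u\qquad\text{in }D\setminus\Gamma .
\]
This bounds $\hat p_u$ in $H^{d+4}\subset C^4$. The second bound follows by differentiating \eqref{e:pull} in $u$ and applying \eqref{e:energy}.

Since $|\nabla u_\kappa|\le CR$, some $D_i$ contains a ball of radius $c/R$ on which $e^{u_\kappa}\le C\kappa_{\min}$. Let $\phi\ge0$ be a bump function on this ball. By the Cauchy--Schwarz inequality,
\[
\Bigl(\int f_u\phi\Bigr)^2\le\int K\nabla\phi\cdot\nabla\phi\ \int fp_u .
\]
Hence $\kappa_{\min}^{-1}\le C_R\int fp_u$. Finally $p_u\ge0$, so $\int fp_u\le C\int L_Np_u\le C(1+r(u))$.
\end{proof}

We use Hypothesis \ref{h:reg} through the following division estimate. If zero is a regular value of $\phi\in C^{k+2}(\Gamma)$, then
\begin{equation}\label{e:div}
\|w\|_{C^k(\Gamma)}\le C\|\phi w\|_{C^{k+1}(\Gamma)} .
\end{equation}
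Indeed, near a zero we may use $\phi$ as the first coordinate $x_1$, and then $w(x)=\int_0^1\partial_1(\phi w)(tx_1,x')\,dt$.

Let $\mathsf j=[\partial_\bn\hat p^\dagger]$ be the kink of the true head. Tangential derivatives of $\hat p^\dagger$ do not jump, so $\mathsf j=q^\dagger[e^{-u_\kappa^\dagger}]/(\bn\cdot M^\dagger\bn)$. This is $q^\dagger[u^\dagger_\kappa]$ times a nonvanishing function. Applying \eqref{e:div} twice gives
\begin{equation}\label{e:div2}
\|w\|_{C^k(\Gamma)}\le C\|\mathsf jw\|_{C^{k+2}(\Gamma)},\qquad k\le3 .
\end{equation}

\begin{lemma}\label{l:field}
Let $\|u\|_\cB\le R$ and $\sigma=\|a-a^\dagger\|_{C^3}+\|\hat p_u-\hat p^\dagger\|_{C^3}$. Then $\|u_\kappa-u_\kappa^\dagger\|\le C_R\sigma$.
\end{lemma}

\begin{proof}
Put $\theta=u_\kappa-u_\kappa^\dagger$. Since $|\theta|\le CR$, we may assume that each quantity $C_R\sigma$ below is less than a small constant. Write $\bq_u=e^\theta(\bq^\dagger+\mathbf e)$. Then $\|\mathbf e\|_{C^2}+\|f_u-f^\dagger\|_\infty\le C_R\sigma$.

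With $\Theta=\tanh([\theta]/2)$, continuity of the normal flux reads
\[
2\Theta q^\dagger=(1-\Theta)\,\mathbf e_-\cdot\bn-(1+\Theta)\,\mathbf e_+\cdot\bn .
\]
By \eqref{e:div}, $\|\Theta\|_{C^1}\le C_R\sigma$, and hence $\|[\theta]\|_{C^1}\le C_R\sigma$. Choose $\zeta$ with $[\zeta]=[\theta]$ and $\|\zeta\|_{C^1}\le C_R\sigma$. Then $w=e^{\theta-\zeta}-1$ is Lipschitz on all of $D$.

Off $\Gamma$, equation \eqref{e:pull} gives $(\bq^\dagger+\mathbf e)\cdot\nabla\theta+\nabla\cdot\mathbf e=f^\dagger-e^{-\theta}f_u$. Multiplying by $1+w$, we find
\[
|\bq^\dagger\cdot\nabla w-f^\dagger w|\le C_R\sigma(1+|w|).
\]
Testing $-\nabla\cdot\bq^\dagger=f^\dagger$ with $w^2\hat p^\dagger$ gives the identity of \cite{BCDPW}:
\[
\int w^2\bigl(\bq^\dagger\cdot\nabla\hat p^\dagger+f^\dagger\hat p^\dagger\bigr)=-2\int\bigl(\bq^\dagger\cdot\nabla w-f^\dagger w\bigr)w\hat p^\dagger .
\]
The weight on the left is bounded below by a positive constant, by the strong maximum principle and Hopf's lemma. So $\|w\|\le C_R\sigma(1+\|w\|)$, and hence $\|w\|\le C_R\sigma$. Finally, $|\theta-\zeta|\le(1+|\theta-\zeta|)|w|\le CR|w|$.
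\end{proof}

\begin{proof}[Proof of Theorem \ref{t:forward}]
\emph{(F1) and (F2).} For fixed $x$, the function $t\mapsto p_{u+th}(x)$ is locally Lipschitz. By the chain rule off the interface and Fubini's theorem, $p_{u+h}-p_u=\int_0^1p'_{u+th}h\,dt$, where
\[
p_u'h=(\cK_uh)\circ\Psi_u^{-1},\qquad\cK_uh=\hat p_u'h-\nabla\hat p_u\cdot(D\Psi_u)^{-1}\Psi_u'h .
\]
Lemma \ref{l:reg} now gives (F2), because $\kappa_{\min}$ changes by a bounded factor along the segment from $u$ to $v$.

On bounded subsets of $\cB$, the operator $\cK_u:\cB\to C^1(D\setminus\Gamma)$ is bounded and Lipschitz in $u$. The points $\Psi_u^{-1}(x)$ and $\Psi_v^{-1}(x)$ are within $C\|u-v\|_\cB$ of each other. They lie on the same side of $\Gamma$, except for $x$ in a set of measure at most $C\|u-v\|_\cB$. Hence
\[
\|p_u'h\|_\infty\le C\|h\|_\cB,\qquad\|(p_u'-p_v')h\|_{L^l}\le C\|u-v\|_\cB^{1/l}\|h\|_\cB\quad(l=1,2).
\]
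The operator $L_N$ is a contraction on $L^1$, $L^2$ and $L^\infty$. This gives the claims about $G'$. The claim about $\varphi'$ follows from
\[
|(\varphi'(u)-\varphi'(v))h|\le\|G(u)-G(v)\|\,\|G'(u)h\|+C\|G(v)\|_\infty\|(G'(u)-G'(v))h\|_{L^1}.
\]

\emph{(F3).} We prove this for any given $\ve<1/(2d)$, provided that $\alpha$ is large in terms of $\ve$ and $d$. Let $\|h\|_X=1$ and $\rho=\|p'_{\ud}h\|$. By Lemma \ref{l:reg}, $\cK_{\ud}h$ is bounded in $H^{\alpha-2d-3}$. By interpolation, $\|\cK_{\ud}h\|_{C^5}\le C\rho^\vartheta$, where $\vartheta=\vartheta(\alpha,d)\to1$ as $\alpha\to\infty$.

The variation of the interface is $\dot a=\tau h_g/\cosh^2u_g^\dagger$. The function $\hat p'_{\ud}h$ has no jump, so $[\cK_{\ud}h]=-\mathsf j\dot a$. By \eqref{e:div2}, $\|\dot a\|_{C^3}\le C\rho^\vartheta$. The definition of $\cK$ then gives $\|\hat p'_{\ud}h\|_{C^3}\le C\rho^\vartheta$. Applying Lemma \ref{l:field} to $\ud+th$ and letting $t\to0$, we get $\|h\|_{\cH^0}\le C\rho^\vartheta$.

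For large $\alpha$, interpolation between $\cH^0$ and $X$ yields $\|h\|_\cB\le C\rho^{1/(1+\ve)}\le C(t^{-\ve}\rho+t)$. The cells within distance $CN^{-1/d}$ of the interface or the boundary have total volume $O(N^{-1/d})$, so
\[
\rho\le\|Ah\|+CN^{-1/(2d)}\|h\|_\cB .
\]
The last term can be absorbed, because $t^{-\ve}N^{-1/(2d)}\to0$ uniformly for $t\ge1/N$.

\emph{(F4).} Let $\|u\|_X\le R$ and $r(u)\le\rho$, where $N^{-1/2}\le\rho\le1$. Call a quantity \emph{small} if it is at most $C_R\rho^{c_1}$ for some $c_1>0$ depending only on $d$. By Lemma \ref{l:reg}, $\|\hat p_u\|_{C^4}\le C_R$, and $p_u$ is $C_R$-Lipschitz. So $\|p_u-p^\dagger\|\le\rho+C_RN^{-1/d}$ is small. By interpolation, so is $e=\|p_u-p^\dagger\|_\infty$.

Fix $z\in\Gamma$ and restrict both heads to the normal line through $z$. The derivative of $p^\dagger$ jumps by $\mathsf j(z)$ at height $a^\dagger(z)$, whereas $p_u$ is $C^2$ away from height $a(z)$. Take the second difference of $p_u-p^\dagger$ at height $a^\dagger(z)$, with step $t=\min\{|a(z)-a^\dagger(z)|,\tau_0-\tau,\sqrt e\}$. This gives
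\[
|\mathsf j(z)|\,t\le C_Rt^2+4e\le C_Re .
\]
Whichever term attains the minimum, $|\mathsf j(z)|\,|a(z)-a^\dagger(z)|\le C_R\sqrt e$.

By interpolation, $\mathsf j(a-a^\dagger)$ is small in $C^2$. By \eqref{e:div2}, $a-a^\dagger$ is small in $C^0$, and hence so is $\hat p_u-\hat p^\dagger$. By interpolation both are small in $C^3$. Lemma \ref{l:field} and the bound $|u_g-u_g^\dagger|\le CR|a-a^\dagger|$ show that $u-\ud$ is small in $\cH^0$. Interpolating with $\cH^{s+1}$, we see that it is small in $\cB$.

Now put $R=\rho^{-1/m}$. If $m$ is large in terms of $d$, we obtain $x:=\|u-\ud\|_\cB\le C\rho^{c_2}$, where $c_2>0$ depends only on $d$. Fix $m\ge100$ so large that, in addition, (F2) holds and $\ve<\min\{c_2/4,1/(2d)\}$. Then fix $\alpha_0$ so that (F3) holds. By (F1), and (F3) with $t=\rho^2$,
\[
x\le C\rho^{-2\ve}(\rho+x^{3/2})+C\rho^{2-1/m}.
\]
When $\rho$ is below a small constant, the term in $x^{3/2}$ can be absorbed. Thus $x\le C\rho^{1-2\ve}\le\rho^{0.99}$.
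\end{proof}

\begin{proof}[Proof of Proposition \ref{p:generic}]
Let $\phi_u$ denote $[u_\kappa]$ or $q_u$. By Lemma \ref{l:reg}, the map $(u,z)\mapsto\phi_u(z)$ is $C^d$ on $X\times\Gamma$. It suffices to find, for each $(u,z)$, a direction $h\in H$ with $\partial_h\phi_u(z)\neq0$. Indeed, on each nearby line $u'+th$ the zero set is then locally a graph $t=t(z)$. Degenerate zeros occur only at critical values of this function, and these form a null set by Sard's theorem. The conditional laws of $\mu_0$ along such lines have densities, and countably many neighbourhoods cover $X\times\Gamma$.

For $[u_\kappa]$ such a direction clearly exists. For $q_u$, let $K=e^{u_\kappa}M_u$, and let $\Lambda(g)$ be the normal flux at $z$ of the solution $w\in H^1_0$ of $-\nabla\cdot(K\nabla w)=g$. Solutions are piecewise $C^{1}$ near $z$, with the corresponding estimate, when $g$ is locally the divergence of a H\"older vector field \cite{LV}. So $\Lambda$ is bounded on $L^{2d}$, and $\Lambda(g)=\int g\psi$ for some function $\psi$. We have $\psi\neq0$, since there is a piecewise $C^2$ function in $H^1_0$ whose normal flux is continuous across $\Gamma$ and nonzero at $z$. The same local estimate shows that $g\mapsto\Lambda(\chi_0g)$ is bounded on $H^{-1}$ for each smooth $\chi_0$ vanishing near $z$. Hence $\chi_0\psi\in H^1_0$.

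For smooth $h=(0,h_\kappa)$ vanishing near $z$, we have $\partial_hq_u(z)=-\int h_\kappa\,\bq_u\cdot\nabla\psi$. If this were always zero, then $\bq_u\cdot\nabla\psi=0$ almost everywhere. Testing \eqref{e:pull} with $\chi_0\min\{|\psi|,1\}$ would give
\[
\int f_u\chi_0\min\{|\psi|,1\}=\int\min\{|\psi|,1\}\,\bq_u\cdot\nabla\chi_0 .
\]
Since $d\ge2$, we can let $\chi_0\uparrow1$ off $z$ with $\|\nabla\chi_0\|_{L^1}\to0$. As $f_u>0$, this forces $\psi=0$, a contradiction.
\end{proof}

\end{document}
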